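# Sharp Asymptotics for the Minimax MSE on Shrinking Neighborhoods in High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of a $d$-dimensional Gaussian location parameter on contamination neighborhoods of radius $r/\sqrt n$. Let $R$ be the minimax mean squared error over all estimators. Its order, $(d+r^2)/n$, is known. We determine sharp constants as $d\to\infty$:
$$
nR=(1+o(1))\big(d+\tfrac{\pi}{2}r^2\big)\quad\text{for } r\ge\rho_1\sqrt d,
\qquad
nR=d+(2+o(1))\,r^2\log\frac d{r^2}\quad\text{for } r=o(\sqrt d).
$$
Here $\rho_1$ is an absolute constant, and the second formula needs $r$ bounded below and $n$ polynomially large in $d$. The first formula includes radii at which bias and variance have the same order. There a single estimator combines the variance of the sample mean with the maximal bias of the univariate median. We prove that this is impossible for $r=\rho\sqrt d$ with $0<\rho<1$. By the second formula, robustness at a fixed radius costs $2r^2\log d$, while every asymptotically linear estimator pays at least $r^2d$.

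**Keywords** minimax MSE · gross error neighborhood · shrinking neighborhood · high dimension · sharp constant · mean width · deconvolution

**MSC** 62F35, 62C20, 62H12

## 1 Motivation/introduction

Rieder (1994) finds the estimator of least maximal MSE on shrinking neighborhoods within the class of asymptotically linear estimators (ALEs). Ruckdeschel (2010a,b) examines how much of this optimality survives at finite sample size, by expanding the risk of one-dimensional M-estimators to higher order. Behind both lies the question of the smallest maximal MSE that any estimator can have. We take up this question for Gaussian location in growing dimension.

### 1.1 Setup: $d$-dimensional location

**Shrinking neighborhoods.** We observe
$$
X_i=(1-U_i)X_i^{\rm id}+U_iX_i^{\rm di},\qquad i=1,\dots,n, \tag{1.1}
$$
where $X_i^{\rm id}\sim\mathcal N(\theta,I_d)$, $X_i^{\rm di}\sim Q$ and $U_i\sim{\rm Bin}(1,\varepsilon)$ are all independent. The law $Q$ is arbitrary and $\varepsilon=r/\sqrt n$ is known. This is the model of Huber (1964).

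**First order optimality.** For fixed $d$ and $n\to\infty$, an ALE with influence curve $\psi$ has standardized maximal MSE $\mathrm E|\psi|^2+r^2\sup|\psi|^2$ (Rieder 1994, Ch. 5). The constraint $\mathrm E\,\psi(X)(X-\theta)^\top=I_d$ forces $\mathrm E|\psi|^2\ge d$. Hence
$$
\mathrm E|\psi|^2+r^2\sup|\psi|^2\ \ge\ d+r^2d. \tag{1.2}
$$

**Open issues in this setup.** Chen, Gao and Ren (2018) show that the minimax order of the standardized squared error is $d+r^2$. So ALEs are far from optimal when $d$ is large. But an order of magnitude does not describe the trade-off between efficiency and bias. When $r^2\asymp d$, this trade-off sits in the leading constant. When $r^2=o(d)$, it sits in a higher order term.

### 1.2 Organization of this paper and description of the results

Section 2 defines the risk and reduces the problem to reconstructing the mean of the unobserved ideal sample. Section 3 states the main result, Theorem 3.1, with two cross-checks. Section 4 compares it with earlier work. Section 5 draws consequences and says which radii remain open. The proofs are in Appendix A, and the longest one begins with an outline. Appendix B contains four auxiliary lemmas.

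## 2 Modification of the shrinking neighborhood setup

Throughout, put
$$
\nu=\sqrt{d/n},\qquad \rho=\varepsilon/\nu=r/\sqrt d,\qquad b=\sqrt{\pi/2}.
$$
The letter $C$ denotes absolute constants, which may change from line to line.

**Thinning.** With positive probability every observation is an outlier, so each estimator has infinite maximal MSE. We use the remedy of Ruckdeschel (2010a) and condition on a majority of ideal observations:
$$
R=R(n,d,r)=\inf_S\ \sup_{\theta,Q}\ \mathrm E\Big[\,|S-\theta|^2\ \Big|\ \textstyle\sum_iU_i<n/2\Big]. \tag{2.1}
$$
The infimum runs over all estimators. By Jensen's inequality, randomization does not lower it. The excluded event has probability at most $\exp(-2n(1/2-\varepsilon)^2)$.

**Reduction to a local problem.** Let $N=\lfloor n/5\rfloor$. In the *local problem* we have four independent, unthinned samples of size $N$ from (1.1), called blocks 1–4. We know that $|\theta|\le C_0(\varepsilon+\nu)$, for an absolute constant $C_0$ fixed in A.1. The target is $\bar X_3^{\rm id}$, the mean of all $N$ ideal variables of block 3.

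**Proposition 2.1.** *Let $\varepsilon+\nu$ be sufficiently small. Suppose that an estimator $T$ in the local problem satisfies $\Pr(|T-\bar X^{\rm id}_3|>\beta)\le\pi_0$ for all $\theta$ and $Q$. Put*
$$
\beta_1^2=\beta^2+C(\varepsilon+\nu)^2(\pi_0+e^{-d})^{1/2}.
$$
*Then for every $\tau\in(0,1]$,*
$$
R\le(1+\tau^2)\big(\nu^2+\beta_1^2+3\sqrt\varepsilon\,\nu\beta_1/\tau\big).
$$

Thus the ideal sampling error and the reconstruction error essentially add in squares, and splitting the sample does not inflate the former.

## 3 Main Theorem

**General assumptions.** Limits are taken along arbitrary sequences $(n,d,r)$ with $d\to\infty$ and $\varepsilon\to0$.

**Theorem 3.1 (Main Theorem).**

(a) *There is an absolute constant $\rho_1$ such that, if $\rho\ge\rho_1$, then*
$$
nR=(1+o(1))\big(d+\tfrac\pi2r^2\big).
$$

(b) *If $\rho\to0$, $\liminf r>0$ and $\varepsilon\le\rho^4$, then*
$$
nR=d+(2+o(1))\,r^2\log(d/r^2).
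$$

(c) *If $\rho$ converges to a number in $(0,1)$, then*
$$
\liminf\ \frac{nR}{d+\frac\pi2r^2}>1.
$$

**Remark 3.2.**

(a) For fixed $\rho\ge\rho_1$, part (a) needs only $d\to\infty$ and $d/n\to0$, at any speed. Both terms then contribute to the limit.

(b) The condition $\varepsilon\le\rho^4$ means $n\ge d^4/r^6$. It is automatic if $n\to\infty$ before $d\to\infty$.

(c) The least favorable contaminations differ. In (a), the outliers make two parameter values exactly indistinguishable. In (b), they lie at distance about $\sqrt{2\log(d/r^2)}$ along a random direction that the data do not reveal.

(d) The estimators are constructed in the proofs. We make no claim about their computational cost.

### 3.1 Cross-checks

**Check with the median.** The maximal bias of the univariate median is $\Phi^{-1}\big(1/(2(1-\varepsilon))\big)\sim b\varepsilon$, and this is minimax (Huber 1964). Its standardized square is the second term in (a).

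**Check with the optimal ALE.** For $d=1$, the optimal clipping height $c$ solves $\mathrm E(|X|-c)_+=r^2c$. As $r\to0$, the resulting risk is $1+(2+o(1))r^2\log(1/r^2)$. This is formula (b), evaluated formally at $d=1$.

## 4 Relations to other approaches

The rate of Chen, Gao and Ren (2018) has been followed by many results that hold up to constant factors. Examples are the fast algorithms of Diakonikolas, Kane, Pensia and Pittas (2023) and the rates near breakdown of Peng and Neykov (2026).

Two earlier results concern constants in the Gaussian model. Dalalyan and Minasyan (2022) give a robust estimator that is asymptotically efficient when the contamination is negligible. Diakonikolas et al. (2018) reach an error of about $\sqrt\pi\,\varepsilon$ when the sampling error is negligible, against the lower bound $\sqrt{\pi/2}\,\varepsilon$. Both allow the outliers to depend on the ideal sample, whereas our proof uses the independence in (1.1).

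The gap of $\sqrt2$ in the latter result comes from Jung's theorem. Gupta, Hopkins and Price (2024) show that this factor is real for adversarial corruption of distributions with bounded covariance. Theorem 3.1(a) removes it in (1.1). To our knowledge, neither the exact minimax risk in any range with $\varepsilon^2\asymp d/n$ and $d\to\infty$ nor the second term in (b) was known.

The following tools are borrowed.

- The preliminary estimator is of projection type; see Adrover and Yohai (2002).
- Iterative filtering is due to Diakonikolas et al. (2016).
- Hiding contamination in a random direction follows Diakonikolas, Kane and Stewart (2017). We analyze it by a second moment argument as in Montanari, Reichman and Zeitouni (2015).
- Lemma B.4 is a dimension-free stability form of the theorem of Linhart (1977) that segments minimize mean width at given circumradius. It uses his argument with Voronoi cones. See Böröczky and Hug (2020) for related stability results.
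- Lemmas B.3 and B.4 use Maurey's sampling argument.
- Dividing out a Gaussian characteristic function is classical deconvolution (Stefanski and Carroll 1990). Here it removes the error in estimated *directions*, which lets us learn a marginal distribution on a subspace that cannot itself be estimated consistently.

## 5 Ramifications

### 5.1 The critical window

Fix $\rho>0$. Let $M_-(\rho)$ and $M_+(\rho)$ be the infimum and supremum of the limit points of $nR/d-1$ along sequences with $r=\rho\sqrt d$, $d\to\infty$ and $d/n\to0$.

**Corollary 5.1.** *We have $M_\pm(\rho)=\pi\rho^2/2$ for $\rho\ge\rho_1$, and $M_-(\rho)>\pi\rho^2/2$ for $\rho<1$. As $\rho\to0$, $M_\pm(\rho)\sim2\rho^2\log(1/\rho^2)$.*

The last assertion follows from Theorem 3.1(b) along diagonal sequences. In particular, no single real-analytic function of $\rho$ describes the limiting risk. We do not determine the risk at fixed $\rho<\rho_1$. Nor do we determine the smallest valid $\rho_1$: it is at least $1$, and our proof gives a large value.

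### 5.2 Fixed radius

**Corollary 5.2.** *For fixed $r>0$, both $\liminf_n nR$ and $\limsup_n nR$ equal $d+(2+o(1))r^2\log d$ as $d\to\infty$.*

This again follows from (b) along diagonal sequences. By (1.2), the excess risk of the best ALE is too large by a factor of at least $(1+o(1))\,d/(2\log d)$.

## Appendix A. Proofs

We write $\gamma$ for standard Gaussian measure in any dimension, $\bar\Phi=1-\Phi$, and $\psi_B(t)=\max(-B,\min(t,B))$. The letter $v$ denotes a unit vector unless stated otherwise. For a measure $G$ we write $G(f)=\int f\,dG$.

In the local problem, put $\vartheta=\theta/\varepsilon$ and let $P_j$ be the empirical measure of block $j$. Define the signed measures
$$
V=(\vartheta\cdot x)\,\gamma+Q,\qquad V_j=\big(P_j-(1-\varepsilon)\gamma\big)/\varepsilon .
$$
The observable $V_j$ estimates $V$ (Lemma B.1). For a set $D$ put
$$
Z_D=\frac1{N\varepsilon}\sum_{i\in\text{block }3}\Big(1_D(X_i^{\rm id})X_i^{\rm id}-\mathrm E\,1_D(X_i^{\rm id})X_i^{\rm id}\Big).
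$$
Thus $\bar X_3^{\rm id}/\varepsilon=\vartheta+Z_{\mathbb R^d}$. All $o(1)$ and $o_P(1)$ terms in the upper bounds are uniform in $(\theta,Q)$, and for vectors they refer to the Euclidean norm.

### A.1 Proof of Proposition 2.1

**A preliminary estimator.** Let ${\rm med}_v$ be the sample median of the $v\cdot X_i$. Let $\tilde\theta$ be the circumcenter of the set of minimizers of $t\mapsto\sup_v|{\rm med}_v-v\cdot t|$. It is translation equivariant, and $|\tilde\theta-\theta|\le2\sup_v|{\rm med}_v-v\cdot\theta|$.

By (B.1), with probability $1-e^{-x}$ every half-space has empirical frequency within $\varepsilon+C\sqrt{(d+x)/n}$ of its ideal probability. Hence
$$
\Pr\Big(|\tilde\theta-\theta|>C\big(\varepsilon+\sqrt{(d+x)/n}\big)\Big)\le e^{-x},\qquad x\le n/C .
$$
Choose $C_0$ so that, for sample sizes between $N$ and $n$, each of $\tilde\theta$ and the ideal mean is within $C_0(\varepsilon+\nu)$ of $\theta$ with probability at least $1-e^{-d}$.

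Thinning at most doubles probabilities. It also guarantees $|\tilde\theta-\theta|\le2\max_i|X_i^{\rm id}-\theta|$. So under the thinned law, $\mathrm E|\tilde\theta-\theta|^4\le C(\varepsilon+\nu)^4$.

**Reconstructing the full ideal mean.** Compute the preliminary estimator $\tilde\theta_0$ from a fifth block. Apply $T$ to blocks 1–4 shifted by $-\tilde\theta_0$, and add $\tilde\theta_0$ back. Project the result onto the ball of radius $2C_0(\varepsilon+\nu)$ about the full-sample $\tilde\theta$, and call it $\delta$.

Outside an event of probability $C(\pi_0+e^{-d})$, this ball contains $\bar X_3^{\rm id}$ and $|\delta-\bar X_3^{\rm id}|\le\beta$. On that event we use Cauchy–Schwarz and the fourth moment bound. This gives $\mathrm E|\delta-\bar X_3^{\rm id}|^2\le\beta_1^2$.

Let $S$ be the average of $\delta$ over all orderings of the sample. The corresponding average of $\bar X_3^{\rm id}$ is the full ideal mean $\bar X^{\rm id}$. The thinned law is exchangeable, so
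$$
\mathrm E|S-\bar X^{\rm id}|^2\le\beta_1^2 .
$$
Moreover $S$ is translation equivariant.

**The cross term.** Put $s^2=1+\tau^2$ and apply $S$ to $X_i'=(X_i+\tau\xi_i)/s$, with independent standard normal $\xi_i$. These data follow (1.1) with parameter $\theta/s$. At outlier positions, the unobserved ideal variables of this model are taken independent of the data. Let $\zeta\sim\mathcal N(0,I/n)$ be the new ideal mean minus $\theta/s$, and put $Y=S(X')-\theta/s-\zeta$.

Condition on the $U_i$ and the original outliers, and let $K=\sum U_i$. If $K=0$, then $Y$ is independent of $\zeta$. Otherwise let $\bar\xi$ be the average of $\tau\xi_i/s$ over the outliers. By equivariance, $Y$ is a function of $\zeta-\bar\xi$ and of Gaussian residuals that are independent of $(\zeta,\bar\xi)$. The conditional expectation of $\zeta$ given these variables is $\lambda(\zeta-\bar\xi)$, where
$$
\lambda=\frac{1/n}{1/n+\tau^2/(s^2K)}\le\frac{s^2K}{n\tau^2}.
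$$
Its second moment is $\lambda\nu^2$. Since $\mathrm EK\le\varepsilon n$ after thinning, we get $|\mathrm E\,\zeta\cdot Y|\le s\sqrt\varepsilon\,\nu\beta_1/\tau$. The estimator $sS(X')$ has risk $s^2\mathrm E|\zeta+Y|^2$, which proves the claim. ∎

### A.2 Proof of the lower bounds in Theorem 3.1

**Part (a).** Let $b_\varepsilon=\Phi^{-1}\big(1/(2(1-\varepsilon))\big)$. Huber's probability density
$$
(1-\varepsilon)\max\{\varphi(y-b_\varepsilon),\varphi(y+b_\varepsilon)\}
$$
is an $\varepsilon$-contamination of both $\mathcal N(\pm b_\varepsilon,1)$. Take $\theta=(\pm b_\varepsilon,\theta')$ with a uniform sign and a diffuse normal prior on $\theta'$. Let the outliers produce this density in the first coordinate and be $\mathcal N(\theta',I_{d-1})$ in the others.

The last $d-1$ coordinates then form an ideal sample, independent of the first coordinates. After thinning, the two laws of the first coordinates differ by $o(1)$ in total variation. So $R\ge(d-1)/n+(1-o(1))b_\varepsilon^2$.

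For (b) and (c) we use the following lemma.

**Lemma A.1.** *Let $g$ be a probability density with respect to $\gamma$ on $\mathbb R$. Suppose that $F=(1-\varepsilon+\varepsilon g)\gamma$ has mean $\mu\ge0$ and variance at most $2$. Let*
$$
f(y)=e^{-\mu y-\mu^2/2}\big(1-\varepsilon+\varepsilon g(y+\mu)\big)
$$
*be the $\gamma$-density of the centered law. Assume $f\in L_2(\gamma)$, with orthonormal Hermite coefficients $f_k$, and put $\Xi(s)=\sum_{k\ge2}f_k^2s^k$. If, for a fixed $\alpha<1$,*
$$
n\,\Xi(s)\le-\tfrac12\alpha d\log(1-s^2),\qquad 0\le s<1,
$$
*then $nR\ge d-1+\big((1-o(1))\sqrt n\,\mu-2\big)_+^2$.*

*Proof.* Draw $u$ uniformly from the sphere and $a\sim\mathcal N(0,\Lambda I)$, and put $\theta=a-\mu u$. Let $X^{\rm di}-\theta$ have law $g\gamma$ along $u$ and be standard normal orthogonally to $u$.

Without thinning, the $X_i-a$ have likelihood ratio $L_u=\prod_if(u\cdot x_i)$ with respect to $\gamma^n$. Let $u'$ be an independent copy of $u$ and put $s=u\cdot u'$. Since $f_0=1$ and $f_1=0$,
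$$
\big(\mathrm E|\mathrm E[u\mid X,a]|\big)^2\le\int\big|\mathrm E_u[uL_u]\big|^2d\gamma^n=\mathrm E\big[s(1+\Xi(s))^n\big]\le\mathrm E\big[|s|(1-s^2)^{-\alpha d/2}\big].
$$
This tends to $0$, because $s$ has density at most $C\sqrt d\,(1-s^2)^{(d-3)/2}$. Hence $\mathrm E|\mathrm E[u\mid X]|\to0$. This quantity equals $\sup_{|h|\le1}\mathrm E[u\cdot h(X)]$, so the convergence persists under thinning.

Now work with the thinned law. Given $u$, the components orthogonal to $u$ form an ideal sample. So the total posterior variance of $\theta$ given $(X,u)$ is at least $(d-1)/(n+1/\Lambda)$. With $\lambda=n\Lambda/(1+n\Lambda)$,
$$
\mathrm E[\theta\mid X,u]=\lambda\bar X-\mu u+tu,\qquad t=\mathrm E[u\cdot(a-\lambda\bar X)\mid X,u].
$$
Here $\mathrm Et^2\le(1-\lambda)^2\Lambda+4/n$. The expected conditional variance of this vector given $X$ is at least $\big((1-o(1))\mu-(\mathrm Et^2)^{1/2}\big)_+^2$. Add the two variances and let $\Lambda\to\infty$. ∎

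**Part (b).** Take $g=1_{\{y>c\}}/\bar\Phi(c)$ with $\bar\Phi(c)=100\rho^2$. Then $c^2\sim2\log(d/r^2)$ and $\varepsilon c\le\mu\le2\varepsilon c=o(\nu)$. Also $c\mu\to0$, so eventually
$$
\|f-1\|_{L_2(\gamma)}\le2\mu+2\varepsilon+\varepsilon\,\bar\Phi(c-\mu)^{1/2}/\bar\Phi(c)\le\nu/5 .
$$
Thus $n\,\Xi(s)\le ds^2/25$. Since $rc\to\infty$, Lemma A.1 gives $nR\ge d+(1-o(1))r^2c^2$.

**Part (c).** The density $g_0(y)=\sqrt{2\pi}\,y_+=b(y+|y|)$ has mean $b$. For standard normal $Y,Y'$ with correlation $s$, its Hermite coefficients satisfy
$$
\sum_{k\ge2}g_{0,k}^2s^k=\frac\pi2{\rm Cov}(|Y|,|Y'|)=\int_0^s\arcsin t\,dt\le-\tfrac12\log(1-s^2).
$$
Take $g=(1-\eta)g_0+\eta e^{2y-2}$, which has mean $b'=(1-\eta)b+2\eta>b$. In $L_2(\gamma)$ we have $f=1+\varepsilon(g-1-b'y)+o(\varepsilon)$. By the triangle inequality,
$$
n\,\Xi(s)\le-\tfrac12\rho^2\big(1+C\eta+o(1)\big)^2d\log(1-s^2).
$$
For a small fixed $\eta>0$, Lemma A.1 applies and gives $nR\ge(1-o(1))(d+b'^2r^2)$. ∎

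### A.3 Proof of the upper bound in Theorem 3.1(b)

Fix $\eta\in(0,1)$. Put $c^2=(2+\eta)\log(1/\rho^2)$ and $p=e^{-c^2/2}=\rho^{2+\eta}$. Eventually $\varepsilon+\nu\le\rho^4+\rho^3\le p$. Any fixed power of $c$ times $\sqrt p/\rho$ tends to $0$.

Apply Lemma B.2 with the single level $c$ and tolerance $c^{-6}$. It yields an intersection $A$ of at most $2c^6$ slabs, with $\gamma(A^c)\le2c^6p$ and $Q(A\cap\{|v\cdot x|>c\})\le2c^{-6}$ for all $v$. By Lemma B.3 there is a vector $q$ with $|q|\le c$ and
$$
Q\big(1_A\psi_c(v\cdot x)\big)=v\cdot q+O(1/c).
$$

Since $|\vartheta|\le C/\rho$, Cauchy–Schwarz gives $\int_A(\vartheta\cdot x)\psi_c(v\cdot x)\,d\gamma=v\cdot\vartheta+o(1)$. Lemma B.1(b) gives $(V_3-V)(\psi_c(v\cdot x))=v\cdot Z_{\mathbb R^d}+o(1)$. Lemma B.1(a) and (B.2) give $(V_3-V)(1_{A^c}\psi_c(v\cdot x))=o(1)$. So with probability at least $1-Ce^{-d}$,
$$
\sup_v\big|V_3\big(1_A\psi_c(v\cdot x)\big)-v\cdot(\bar X_3^{\rm id}/\varepsilon+q)\big|=o(1).
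$$

Let $T/\varepsilon$ minimize $a\mapsto\sup_v|V_3(1_A\psi_c(v\cdot x))-v\cdot a|$. On the same event, $|T-\bar X_3^{\rm id}|\le\varepsilon(c+o(1))$.

Apply Proposition 2.1 with $\tau=\rho$. As $\liminf r>0$, we have $\nu^2e^{-d/2}=o(\varepsilon^2)$, so $\beta_1\sim\varepsilon c$. Moreover $\tau^2\nu^2=\varepsilon^2$ and $\sqrt\varepsilon\,\nu/\tau\le\varepsilon$. Hence $nR\le d+(1+o(1))r^2c^2$. Let $\eta\downarrow0$. ∎

### A.4 Proof of the upper bound in Theorem 3.1(a)

For each small fixed $\eta>0$ we construct $T$ in the local problem with
$$
\Pr\big(|T-\bar X_3^{\rm id}|^2>\varepsilon^2(b^2+C\eta)\big)\to0. \tag{A.1}
$$
Proposition 2.1 with $\tau=\varepsilon^{1/4}$, followed by $\eta\downarrow0$, then proves the claim.

**Outline of the proof.** Block 1 either locates $\vartheta$ within distance clearly less than $b$, or locates it near a line. In the second case we filter with block 2 and estimate finitely many half-space means from block 3. Their noise does not vanish at fixed $\rho$, but it is Gaussian with known covariance. Using block 4, we remove its effect and recover the marginal of the filtered $V$ on the span of the line and the *true* means.

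It remains to choose one scalar, a correction along the line. Two candidates for $\vartheta$ can conflict only if their distance is $2b(1-\sigma)$ with $\sigma$ small. This slack gains a multiple of $\sigma$ in squared error, which exceeds all other errors. Helly's theorem on the line then gives a correction that suits every candidate.

The constants are chosen in the following order. A constant $C$ may depend on $t_0$, but on none of the later ones.

| constant | choice |
|---|---|
| $t_0$ | a large integer (Step 2) |
| $\sigma_0,\ \eta_1$ | $\sigma_0\le0.1$ small (Step 7), $\eta_1=\sigma_0/2$ |
| $K,\ \eta_2$ | from Lemma B.4 for $\eta_1$ |
| $\rho_1$ | large in terms of the above |
| $\eta$ | arbitrarily small, at most $\sigma_0/4$ |
| $L$ | the least integer $\ge2$ with $e^{-12L^2}\le\eta$ |

We also put $B=\big\lfloor\sqrt{\log\min(d,1/(\varepsilon+\nu))}\big\rfloor$, so that $B\to\infty$. With probability tending to one, $|Z_{\mathbb R^d}|\le3/\rho$.

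**Step 1: A ball or a tube.** Let $\Theta$ be the set of $a$ with $|a|\le2C_0$ such that
$$
V_1(D)\ge\int_Da\cdot x\,d\gamma-\eta_2/K
$$
for every intersection $D$ of at most $K$ open or closed half-spaces. As $Q\ge0$, Lemma B.1(a) with $p=1$ shows that $\vartheta\in\Theta$ with probability tending to one, if $\rho_1$ is large.

Given $a_1,\dots,a_K\in\Theta$, partition $\mathbb R^d$ according to the first index that maximizes $a_j\cdot x$. Summing over the cells and using $V_1(\mathbb R^d)=1$ gives $\gamma(\max_ja_j\cdot x)\le1+\eta_2$. So Lemma B.4 applies.

If $\Theta$ lies in a ball of radius $b-\eta_2$, let $T/\varepsilon$ be its center. The error in (A.1) is then at most $\varepsilon b$, provided $3/\rho_1\le\eta_2$.

Otherwise $\Theta$ lies within $\eta_1$ of a line with unit direction $e$. Condition on block 1 and translate the other blocks orthogonally to $e$, so that this line passes through $0$. Let $\Pi$ be the projection onto $e^\perp$, and put $y=e\cdot x$ and $w=\Pi\vartheta$. Then
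$$
|w|\le\eta_1,\qquad|\vartheta|\le2C_0+1 .
$$

**Step 2: Filtering.** Apply Lemma B.2 with the integer levels $t=t_0,\dots,B$ and tolerances $e^{-t^2/16}$. Its hypotheses hold if $t_0$ is large. Condition on block 2 and on the success of the filter.

Let $A$ be the resulting set and $Q'=Q|_A$. Define the observable number $\Delta=\frac12\sum e^{-t^2/16}$, where the sum runs over the steps made and $t$ is the level of the step. The lemma gives
$$
Q'(\mathbb R^d)\le1-\Delta,\qquad\sup_vQ'\big(\psi_B(v\cdot x)^{10}\big)\le C. \tag{A.2}
$$
Put $\kappa=\sup_v\int_{A^c}(1+(v\cdot x)^2)\,d\gamma$. By Cauchy–Schwarz, $\kappa\le3\sum e^{-t^2/4}$. So for large $t_0$,
$$
(1+|\vartheta|)\,\kappa\le\Delta/20. \tag{A.3}
$$

**Step 3: Half-space means.** Let $\mathcal H$ consist of $\mathbb R^d$ and the half-spaces $\{\pm y>t\}$, $t=2,\dots,L$. For $H\in\mathcal H$, Lemma B.3 gives a vector $q_H$ with
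$$
\sup_v\big|Q'\big(1_H\psi_B(v\cdot x)\big)-v\cdot q_H\big|=o(1).
$$
By Hölder's inequality and (A.2), $|q_H|\le CQ'(H)^{0.9}+o(1)$. Put
$$
m_H=\gamma(H)^{-1}\,\Pi\Big(\int_{H\cap A}xx^\top d\gamma\ \vartheta+q_H\Big),
$$
and use the index $0$ for $H=\mathbb R^d$. Since $\Pi\int_Hxx^\top d\gamma\,\vartheta=\gamma(H)w$, (A.3) yields
$$
|\gamma(H)(m_H-w)-\Pi q_H|\le\Delta/20. \tag{A.4}
$$

Let $\hat a_H$ minimize $a\mapsto\sup_v|V_3(1_{H\cap A}\psi_B(v\cdot x))-v\cdot a|$, and put $\hat m_H=\Pi\hat a_H/\gamma(H)$. Lemma B.1(b) gives
$$
\hat m_H=m_H+\Pi Z_{H\cap A}/\gamma(H)+o_P(1).
$$

Let $F$ be the span of $e$ and the normals of the slabs. Then $\dim F\le1+2e^{B^2/16}=o(d)$. Let $D$ be one of the sets $H\cap A$ or $A^c$. It depends only on the $F$-component of $x$. As $N\varepsilon^2\ge\rho^2d/6$, the $F$-component of $Z_D$ is $o_P(1)$.

Up to $o_P(1)$, the other component of $Z_D$ is
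$$
(N\varepsilon)^{-1}\sum_i1_D(X_i^{\rm id})\,(X_i^{\rm id}-\theta)_{F^\perp}.
$$
Given the $F$-components of the sample, these sums are jointly Gaussian and isotropic on $F^\perp$. Their covariances are $(N\varepsilon^2)^{-1}$ times the ideal empirical frequencies of $D\cap D'$, and these frequencies are $\gamma(D\cap D')+o_P(1)$. Therefore, on an enlarged probability space,
$$
\hat m_H=m_H+\xi_H+o_P(1),\qquad{\rm Cov}(\xi_H,\xi_{H'})=\Gamma_{HH'}I_d/d. \tag{A.5}
$$
Here the $\xi_H$ are jointly centered Gaussian, and $\Gamma$ is an observable matrix, bounded for fixed $\eta$.

In the same way, $|Z_{A^c}|^2\le6\kappa/\rho^2+o_P(1)$, and $Z_{A^c}$ has inner product $o_P(1)$ with $e$ and with $m_0-\vartheta$. Now $\hat m_0=m_0+Z_A+o_P(1)$, while $\bar X_3^{\rm id}/\varepsilon=\vartheta+Z_A+Z_{A^c}$. So, uniformly over bounded $s\in\mathbb R$,
$$
|\hat m_0+se-\bar X_3^{\rm id}/\varepsilon|^2\le|m_0+se-\vartheta|^2+\Delta/20+o_P(1). \tag{A.6}
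$$

**Step 4: Deconvolution.** Put $W=1_AV$. We construct a space $E=\mathbb R^k$ with first basis vector $e_1$, and an unobservable linear isometry $O:E\to\mathbb R^d$ with $Oe_1=e$. We also construct an observable point $z\in e_1^\perp$ and an observable functional $\hat W$. They satisfy
$$
{\rm dist}(m_H,OE)\le\eta/2+o_P(1),\qquad z=O^\top m_0+o_P(1), \tag{A.7}
$$
and, with probability tending to one,
$$
\sup_{f\in\mathcal F}|\hat W(f)-W(f\circ O^\top)|\le\eta. \tag{A.8}
$$
Here $\mathcal F$ is the class of functions on $E$ that are bounded by $1$ and $1/\eta$-Lipschitz.

Since $|W|\le|\vartheta\cdot x|\gamma+Q'$, the total variation of $W$ is bounded, and (A.2) gives
$$
\sup_v|W|\big(|v\cdot x|>M\big)\le CM^{-10},\qquad1\le M\le B. \tag{A.9}
$$
Averaging over uniform $v$ gives $|W|(|x|>2M\sqrt d)\le CM^{-10}$. Taking $v=x'/|x'|$ in (A.9) shows that, for fixed $M$, $x\cdot x'/d\to0$ in $|W|\otimes|W|$-measure on $\{|x'|\le2M\sqrt d\}$.

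Let $\mathbf m$ and $\hat{\mathbf m}$ be the matrices with columns $m_H$ and $\hat m_H$. Fix $(\lambda_0,\lambda)\in\mathbb R\times\mathbb R^{\mathcal H}$, and put
$$
u=\lambda_0e+\mathbf m\lambda,\qquad\hat u=\lambda_0e+\hat{\mathbf m}\lambda,\qquad\varsigma^2=\lambda^\top\Gamma\lambda .
$$
By (A.5), $\hat u=u+\varsigma\xi/\sqrt d+o_P(1)$ with $\xi$ standard normal. For fixed $M$, consider the observable function
$$
g(x)=1_A(x)\,1_{\{|x|\le2M\sqrt d\}}\exp\Big(i\,\hat u\cdot x+\frac{\varsigma^2|x|^2}{2d}\Big).
$$
It is bounded and independent of block 4. So $V_4(g)=V(g)+o_P(1)$, by (B.3) and $N\varepsilon^2\to\infty$.

By (A.9), dropping the $o_P(1)$ term from $\hat u$ changes $V(g)$ by $o_P(1)$. After it is dropped, the mean of $V(g)$ over $\xi$ is $\int_{|x|\le2M\sqrt d}e^{iu\cdot x}\,dW$. Its variance is at most
$$
\iint_{|x|,|x'|\le2M\sqrt d}\big|e^{\varsigma^2x\cdot x'/d}-1\big|\ d|W|\,d|W|\ \to\ 0 .
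$$
Letting $M\to\infty$ slowly, we obtain a consistent estimator of $W(e^{iu\cdot x})$.

So we can estimate each value of the Fourier transform of the image of $W$ under $x\mapsto(y,\mathbf m^\top x)$. These images live in a fixed dimension, and the images of $|W|$ are asymptotically tight by (A.9). A uniformly bounded class with a common Lipschitz constant can be approximated on any cube, to any accuracy, by finitely many trigonometric polynomials with the same global bound. Hence the integrals of all functions in such a class can be estimated uniformly to within $\eta/2$.

By (A.5), $\hat{\mathbf m}^\top\hat{\mathbf m}-\Gamma=\mathbf m^\top\mathbf m+o_P(1)$. Take the orthonormal eigenvectors of this estimate whose eigenvalues are at least $\eta^2/4$. Divide each by the root of its eigenvalue, and let $J$ be the matrix with these columns. Then $O_0=[e,\mathbf mJ]$ satisfies $O_0^\top O_0=I+o_P(1)$.

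Put $O=O_0(O_0^\top O_0)^{-1/2}$. Obtain $z$ from $O_0^\top m_0=(0,J^\top\mathbf m^\top m_0)$ by inserting the estimated Gram matrix. This gives (A.7).

For $f\in\mathcal F$, the function $f\circ O_0^\top$ is a known $2/\eta^2$-Lipschitz function of $(y,\mathbf m^\top x)$. Replacing $O_0$ by $O$ costs $o_P(1)$, by (A.9). This gives (A.8).

**Step 5: Admissible pairs.** For $a\in E$ write $a=a_1e_1+a^\perp$. Call $(a,h)\in E\times[0,\infty)$ *admissible* if $|a|\le2C_0+1$, $|a^\perp|^2+h^2\le\eta_1^2$, and some measure $G\ge0$ on $E$ has the following properties, with the constants $C$ of Steps 2 and 3:

1. $G(E)\le1-\Delta$ and $\sup_vG(\psi_B(v\cdot x)^{10})\le C$.
2. $|\hat W(f)-\gamma((a\cdot x)f)-G(f)|\le\Delta/20+\eta$ for all $f\in\mathcal F$.
3. $|v\cdot(z-a)-G(\psi_B(v\cdot x))|\le\Delta+\eta$ for all unit $v\perp e_1$.
4. $h\le\big(CG(H)^{0.9}+\Delta\big)/\gamma(H)+\eta$ for $H=\{\pm x_1>t\}$, $t=2,\dots,L$.

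The set of admissible pairs is observable. With probability tending to one, it contains the true pair
$$
a=O^\top\vartheta,\qquad h={\rm dist}(\vartheta,OE),
$$
with $G$ the image of $Q'$ under $O^\top$. Indeed, property 1 is (A.2). Property 2 follows from (A.3) and (A.8). Properties 3 and 4 follow from (A.4) and (A.7), since $h\le|w-m_H|+{\rm dist}(m_H,OE)$.

**Step 6: Two distant pairs.**

**Lemma A.2.** *Let $(a,h)$ and $(a',h')$ be admissible, with $a_1'-a_1\ge2b(1-\sigma_0)$. Put*
$$
\mu=(a'-a)/2,\qquad c=(a+a')/2,\qquad\sigma=1-|\mu|/b+4\eta .
$$
*Then*
$$
0.9\Delta+\eta\le\sigma\le2\sigma_0,\qquad|z-c^\perp|\le C\sigma^{0.9},\qquad h,h'\le C\sigma^{0.65}.
$$

*Proof.* We have $|\mu|\ge\mu_1\ge b(1-\sigma_0)\ge1$ and $|\mu^\perp|\le\eta_1$. In particular $\sigma\le2\sigma_0$.

Let $G,G'$ belong to the two pairs. Put $u=\mu/|\mu|$ and $G^*=2(\mu\cdot x)_+\gamma$. The measure $G^*$ has mass $|\mu|/b$ and first moment $\mu$.

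Let $\chi=\min\{1,(u\cdot x)_+/(2\eta)\}$, and let $f$ be $1$-Lipschitz with $0\le f\le1$. Then $f\chi\in\mathcal F$. Property 2 for both pairs, together with $G'\ge0$, gives
$$
G(f)\ge G(f\chi)\ge2\gamma\big((\mu\cdot x)f\chi\big)-\Delta/10-2\eta\ge G^*(f)-\Delta/10-3\eta .
$$
For $f=1$ this and property 1 give $\sigma\ge0.9\Delta+\eta$. Applying the inequality to both $f$ and $1-f$ yields
$$
|G(f)-G^*(f)|\le3\sigma. \tag{A.10}
$$

Let $M=\sigma^{-0.1}$. Then $M\le\eta^{-0.1}\le B$ eventually. By (A.10), the integrals of $\psi_M(v\cdot x)$ under $G$ and $G^*$ differ by at most $CM\sigma$. By the tenth moment bounds, replacing $\psi_M$ by $\psi_B$ under $G$, and by the identity under $G^*$, costs $CM^{-9}$. So
$$
G(\psi_B(v\cdot x))=v\cdot\mu+O(\sigma^{0.9}).
$$
Property 3 now gives the bound on $z-c^\perp$.

Let $t$ be the least integer $\ge2$ with $e^{-12t^2}\le\sigma$. Then $t\le L$. Put $H=\{x_1<-t\}$. If $t\ge3$, then $\sigma<e^{-12(t-1)^2}\le e^{-3t^2}$. So in all cases $1/\gamma(H)\le C\sigma^{-1/4}$.

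Write $e_1=u\cos\alpha+u'\sin\alpha$ with a unit vector $u'\perp u$, $\cos\alpha>0$ and $|\sin\alpha|\le0.1$. (If $u=e_1$, the next estimate is trivial.) Under the normalized $G^*$, we have $u\cdot x\ge0$, and $u'\cdot x$ is standard normal. Thus
$$
G^*(x_1<1-t)\le2e^{-50(t-1)^2}\le2e^{-12t^2}\le2\sigma .
$$
Apply (A.10) to $f=\min\{1,(1-t-x_1)_+\}$ to get $G(H)\le5\sigma$. Property 4 gives $h\le C\sigma^{0.65}$. The argument for $h'$ is symmetric. ∎

**Step 7: Choice of the estimator.** If no pair is admissible, put $T=0$.

Suppose next that the admissible values of $a_1$ lie in an interval of length $2b(1-\sigma_0)$. Let $s$ be its midpoint and put $T=\varepsilon se$. With probability tending to one,
$$
|T-\bar X_3^{\rm id}|/\varepsilon\le b(1-\sigma_0)+\eta_1+3/\rho\le b,
$$
provided $3/\rho_1\le\sigma_0/2$.

In the remaining case, Lemma A.2 applies to some two admissible pairs. Hence $|z|\le\eta_1+C\sigma_0^{0.9}$ and $\Delta/20\le\sigma_0/9$. To each admissible pair assign the interval
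$$
I(a,h)=\big\{s\in\mathbb R:\ |z+se_1-a|^2+h^2+\Delta/20\le b^2+40\eta\big\}.
$$
It is centered at $a_1$. Its squared half-length is at least $b^2-C\sigma_0^{1.8}-\sigma_0/9$, which exceeds $b^2(1-\sigma_0)^2$ for small $\sigma_0$. So $I(a,h)$ and $I(a',h')$ meet whenever $|a_1-a_1'|\le2b(1-\sigma_0)$.

If instead $a_1'-a_1>2b(1-\sigma_0)$, use the notation of Lemma A.2. Choose $s$ so that $z+se_1-c\perp\mu$. Then $|z+se_1-c|\le2|z-c^\perp|$, and
$$
|z+se_1-a|^2=|z+se_1-a'|^2\le|\mu|^2+C\sigma^{1.8}.
$$
Also $|\mu|^2=b^2(1-\sigma+4\eta)^2\le b^2(1-\sigma)+40\eta$. So for both pairs, the left side in the definition of $I$ is at most
$$
b^2+40\eta-b^2\sigma+C\sigma^{1.3}+\sigma/18 .
$$
This is at most $b^2+40\eta$, because $\sigma\le2\sigma_0$ and $\sigma_0$ is small.

Any two of the compact intervals $I(a,h)$ therefore meet, so all of them have a common point $s$. Put $T=\varepsilon(\hat m_0+se)$. For the true pair,
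$$
|Oz+se-\vartheta|^2=|z+se_1-a|^2+h^2,
$$
and (A.7) gives $|m_0-Oz|\le\eta/2+o_P(1)$. Inserting this into (A.6) proves (A.1). ∎

## Appendix B. Auxiliary Results

Lemmas B.1 and B.2 concern the local problem, with $|\theta|\le C(\varepsilon+\nu)$ and $\varepsilon+\nu$ small.

### B.1 Uniform deviations

We use the following known inequality; see Giné and Koltchinskii (2006). Let a class of sets have VC dimension at most $D$ and probabilities at most $p$. For an i.i.d. sample of size $N$, with probability at least $1-e^{-x}$,
$$
\sup|P_N-P|\le C\big(\sqrt{p\ell/N}+\ell/N\big),\qquad\ell=D\log(e/p)+x. \tag{B.1}
$$
Sets built from $k$ half-spaces by a fixed Boolean formula have VC dimension at most $Cdk^2$. We also use
$$
\psi_B(t)=\int_0^B\big(1_{\{t>s\}}-1_{\{t<-s\}}\big)\,ds. \tag{B.2}
$$

**Lemma B.1.** *Let $\varepsilon+\nu\le p\le1$ and $\omega(p)=\rho^{-1}\sqrt{p\log(e/p)}+\varepsilon$.*

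(a) *Consider the sets $D$ with $\gamma(D)\le p$ that are built from $k$ half-spaces by a fixed Boolean formula. With probability at least $1-e^{-d}$,*
$$
\sup_D|V_j(D)-V(D)|\le Ck^2\omega(p).
$$

(b) *Let $p=e^{-B^2/2}$ with $B\ge2$, and let $D$ be a fixed Borel set. With probability at least $1-Ce^{-d}$,*
$$
\sup_v\big|(V_3-V)\big(1_D\psi_B(v\cdot x)\big)-v\cdot Z_D\big|\le CB\,\omega(p).
$$

*Proof.* The likelihood ratio of $\mathcal N(\theta,I)$ to $\gamma$ is $1+\theta\cdot x+O(|\theta|^2)$ in $L_2(\gamma)$. Hence
$$
|\mathrm EV_j(f)-V(f)|\le C(\varepsilon+\nu/\rho)\|f\|_\infty\le C\omega(p)\|f\|_\infty. \tag{B.3}
$$
The sets in (a) have probability at most $Cp$ under the law of the data. So (a) follows from (B.1) and $\nu\le p$.

For (b), first replace each observation by its ideal version in the centered empirical process. The difference involves only events contained in $\{U_i=1\}$, which has probability $\varepsilon\le p$. By (B.1) and (B.2), it contributes at most $CB\omega(p)$.

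It remains to bound the centered ideal sample mean $Y(v)$ of $1_D(x)\chi(v\cdot x)$, where $\chi(t)=t-\psi_B(t)$. Gaussian tails give $\mathrm E|\chi(v\cdot X^{\rm id})|^j\le Cp\,j!$. On a $\sqrt p$-net of the sphere, Bernstein's inequality therefore bounds $|Y|$ by $C\nu\sqrt{p\log(e/p)}$.

Since $\chi$ is $1$-Lipschitz, $Y$ has sub-Gaussian increments for the metric $C|v-v'|/\sqrt N$. Dudley's tail bound (Vershynin 2018, Sect. 8.1) gives the same bound for the oscillation of $Y$ over distances at most $\sqrt p$. Both bounds hold with probability $1-Ce^{-d}$. Divide by $\varepsilon$. ∎

### B.2 A filter

**Lemma B.2.** *Let $1\le t_1<\dots<t_l$ be levels and $1\ge\beta_1\ge\dots\ge\beta_l>0$ tolerances. Suppose that for all $j$,*
$$
e^{-t_j^2/2}\ge\varepsilon+\nu,\qquad(1+1/\rho)\,t_je^{-t_j^2/4}\le\beta_j^3/C .
$$
*Start from $A=\mathbb R^d$. For $j=1,\dots,l$ in turn, as long as some $v$ has $V_2(A\cap\{|v\cdot x|>t_j\})>\beta_j$, replace $A$ by $A\cap\{|v\cdot x|\le t_j\}$.*

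*With probability at least $1-le^{-d}$, each step at level $t_j$ removes $Q$-mass at least $\beta_j/2$, at most $2/\beta_l$ steps are made, and the final set satisfies*
$$
Q(A\cap\{|v\cdot x|>t_j\})\le2\beta_j\qquad\text{for all } v \text{ and } j.
$$

*Proof.* Each step removes a sample point, so the procedure stops. Consider all sets $D=A'\cap\{|v\cdot x|>t_j\}$, where $A'$ is an intersection of at most $2/\beta_j$ slabs. They satisfy $\gamma(D)\le e^{-t_j^2/2}$, so $|V(D)-Q(D)|\le|\vartheta|e^{-t_j^2/4}$.

By Lemma B.1(a) and the hypothesis, $|V_2(D)-Q(D)|\le\beta_j/2$ for all these sets and all $j$, with the stated probability. By induction, every step at level $t_j$ removes mass at least $\beta_j/2$. The removed sets are disjoint, so at most $2/\beta_j$ steps are made up to and including that level. The stopping rule gives the last assertion. ∎

### B.3 Clipped first moments are nearly linear

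**Lemma B.3.** *Let $G\ge0$ have mass at most $1$, and suppose that $G(|v\cdot x|>B)\le\beta\le1$ for all unit $v$. Then there is a vector $q$ with $|q|\le B$ and*
$$
\sup_v|G(\psi_B(v\cdot x))-v\cdot q|\le6B\beta^{1/3}.
$$

*Proof.* For $|v|\le1$ put $h(v)=G(\psi_B(v\cdot x))$. Then $h$ is odd and $|h(v)|\le B|v|+B\beta$. By the minimax theorem,
$$
\min_{|q|\le B}\ \sup_{|v|\le1}\big(h(v)-v\cdot q\big)=\sup\big(\mathrm Eh(v)-B|\mathrm Ev|\big),
$$
where the last supremum runs over finitely supported laws on the unit ball.

Draw $v_1,\dots,v_k$ independently from such a law, and let $\bar v$ be their mean. Outside a set of $G$-mass $k\beta$, none of the $v_j\cdot x$ is clipped. So
$$
\frac1k\sum_jh(v_j)\le h(\bar v)+2Bk\beta\le B|\bar v|+B(2k+1)\beta .
$$
Take expectations, use $\mathrm E|\bar v|\le|\mathrm Ev|+k^{-1/2}$, and choose $k=\lceil\beta^{-2/3}\rceil$. ∎

### B.4 Sets of small Gaussian width

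**Lemma B.4.** *For every $\eta_1>0$ there are $K\ge3$ and $\eta_2>0$, independent of $d$, with the following property. Let $\Theta\subset\mathbb R^d$ be nonempty and bounded, with*
$$
\gamma\big(\max_{j\le K}a_j\cdot x\big)\le1+\eta_2\qquad\text{for all }a_1,\dots,a_K\in\Theta .
$$
*Then $\Theta$ lies in a ball of radius $b-\eta_2$, or within distance $\eta_1$ of a line.*

*Proof.* We choose first $\alpha$ small, then $\eta_2$ small, then $K$ large. Suppose that the circumradius of $\Theta$ exceeds $b-\eta_2$.

The squared circumradius is the supremum of the total variances of finitely supported laws on $\Theta$. On average, $K$ independent draws retain the fraction $1-1/K$ of the variance. So some $K$ points of $\Theta$ have circumradius $s\ge b-2\eta_2$. Write those on the boundary of their smallest enclosing ball as $c+su_j$. The $u_j$ are distinct unit vectors whose convex hull contains $0$. Thus $h(x)=\max_ju_j\cdot x\ge0$.

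The cone $\{x:h(x)=u_j\cdot x\}$ lies in $\{u_j\cdot x\ge0\}$ and is stable under adding positive multiples of $u_j$. So each line parallel to $u_j$ that meets it does so in a ray $\{u_j\cdot x\ge t'\}$ with $t'\ge0$. For $t\ge0$ we have $\bar\Phi(\max(t,t'))/\bar\Phi(t')\ge2\bar\Phi(t)$. Integrating over lines and summing over cones gives
$$
\gamma(h>t)\ge2\bar\Phi(t),\qquad\text{and so}\qquad\gamma(h)\ge1/b .
$$

Suppose that three of the $u_j$ have pairwise distances at least $\alpha$. By Bonferroni's inequality,
$$
\gamma(h>t)\ge3\bar\Phi(t)-3\bar\Phi\big(t/\sqrt{1-\alpha^2/4}\big),
$$
which is at least $2.5\,\bar\Phi(t)$ for $t\ge t(\alpha)$. Then $\gamma(h)\ge1/b+\delta(\alpha)$ with $\delta(\alpha)>0$. For small $\eta_2$ this contradicts $s\gamma(h)\le1+\eta_2$.

So every $u_j$ is within $\alpha$ of one of two of them, $u$ and $u'$. Since $0$ is in the convex hull, $|u+u'|\le2\alpha$. Hence $\Theta$ contains points $a_\pm$ with
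$$
|a_+-a_-|\ge2(b-2\eta_2)(1-\alpha^2).
$$

For any three points, $\gamma(\max_ja_j\cdot x)$ equals the perimeter of their triangle divided by $4b$. So every $a\in\Theta$ satisfies
$$
|a-a_+|+|a-a_-|-|a_+-a_-|\le C(\eta_2+\alpha^2).
$$
Therefore $a$ is within $C(\sqrt{\eta_2}+\alpha)\le\eta_1$ of the line through $a_\pm$. ∎
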